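\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{cktheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title[Courtade--Kumar stability by induction]
{A short proof of sharp stability for the Courtade--Kumar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give a self-contained proof of the stability theorem of Ky and Tran
for the Courtade--Kumar inequality. It is a single induction on the
dimension and needs no computer. It also removes a factor $1-\rho$ from
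their bound, which makes the order optimal at every correlation $\rho$.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:introduction}

Suppose that a bit computed from a random string says almost as much as
possible about a noisy copy of that string. Must it nearly always agree
with one coordinate, or with the negation of one? Ky and Tran
\cite{KTstability} showed that it must, with an error bound that does not
involve the length of the string. We give a short proof of their theorem
in a stronger form.

Let $X$ be a uniform point of $\{-1,1\}^n$, $n\ge1$. Form $Y_\rho$ by
changing the sign of each $X_i$ with probability $(1-\rho)/2$,
independently. A function $f:\{-1,1\}^n\to\{-1,1\}$ is called
\emph{Boolean}, and the functions $\pm x_i$ are the \emph{signed
dictators}. A Boolean function is \emph{increasing} if it is
nondecreasing in every coordinate. With natural logarithms, put
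\[
 \Phi(t)=\tfrac12\bigl[(1+t)\log(1+t)+(1-t)\log(1-t)\bigr],
 \qquad H(t)=\log2-\Phi(t)\qquad(|t|\le1).
\]
Then $H(t)$ is the entropy of a random sign with mean $t$, and the mutual
information between a signed dictator and $Y_\rho$ equals $\Phi(\rho)$.

Courtade and Kumar \cite{CK} conjectured that this value cannot be
exceeded. Several proofs appeared in 2026, among them
\cite{Chen,KS,KT,MB}; the history of the problem is surveyed in \cite{KT}.

\begin{cktheorem}[\cite{Chen,KS,KT,MB}]
If $f$ is Boolean and $0\le\rho\le1$, then $I(f(X);Y_\rho)\le\Phi(\rho)$.
\end{cktheorem}

Our main result describes the functions that come close to this bound.
The bound itself is not assumed; it is reproved along the way.

\begin{theorem}[Stability]\label{thm:main}
Let $0<\rho<1$ and $\varepsilon\ge0$, and let $f$ be a Boolean function on
$\{-1,1\}^n$ with $I(f(X);Y_\rho)\ge\Phi(\rho)-\varepsilon$. Then some
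coordinate $i$ and sign $\sigma$ satisfy
\[
 \PP\bigl(f(X)\ne\sigma X_i\bigr)\le\frac{10^4\,\varepsilon}{\rho^2H(\rho)}.
\]
For increasing $f$ one may take $\sigma=1$.
\end{theorem}

Theorem~1.1 of \cite{KTstability} gives the bound
$10^8\varepsilon/(\rho^2H(\rho))$ for increasing functions, and the same
bound divided by $1-\rho$ for general ones. Theorem~\ref{thm:main}
contains both statements. It also shows that the factor $1-\rho$ is
unnecessary, which was left open there. The parity of two bits shows that
$10^4$ cannot be replaced by a number below $1/2$ at any correlation
(Section~\ref{sec:main-proof}).

\subsection{Method and contributions}

The proof in \cite{KTstability} treats three ranges of $\rho$ separately.
It imports local, spectral and entropy-production estimates from
\cite{KT}, checks parameters by interval arithmetic, and reaches general
functions by compression. We use none of these. Apart from Parseval's
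identity and elementary calculus, we need only the inequalities of Jensen,
Cauchy--Schwarz and Chebyshev.

The closest earlier argument is that of Kramer and Saglam \cite{KS}. They
prove by induction on $n$ that
\begin{equation}\label{eq:KS}
 I(f(X);Y_\rho)\le\rho^2H(\E f)-\Psi\Var(f),
 \qquad \Psi=\rho^2\log2-\Phi(\rho).
\end{equation}
We owe to them the form of this bound, the choice of a coordinate whose
Fourier coefficient is at most $1/2$, the pairing of two entropy estimates
(Lemma~\ref{lem:entropy} is a variant of theirs), and the idea of
expanding in $\rho^2$ so that tails of the entropy series appear. The
right side of \eqref{eq:KS} is the same for all functions of mean zero, so
it does not detect dictators. We do not quote \eqref{eq:KS} or any lemma
from its proof.

There are two new ingredients. The first is a shorter induction step.
Kramer and Saglam pass to an auxiliary comparison bit and then prove a
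``three-bit lemma'' through a chain of coefficient estimates. We work
directly with a log-convex sequence of moments. Chebyshev's inequality for
a geometric random index then reduces the step to two tail bounds, proved
in Appendix~\ref{sec:appendix}. The step holds with a margin of about one
percent.

The second ingredient spends this margin. We add to the induction
hypothesis the sum of the fourth powers of the singleton Fourier
coefficients. This sum is close to $1$ only near a signed dictator, and
restricting a coordinate raises its average by at most a quadratic error.
Induction on restrictions goes back at least to Bobkov \cite{Bobkov}, and
De, Mossel and Neeman \cite{DMN} carried a Fourier error term through such
an induction in their proof of Majority is Stablest.

\section{Noise and entropy series}\label{sec:preliminaries}

This section fixes notation and proves the numerical inequality behind the
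induction. From now on $0<\rho<1$ is fixed, and
\[
 r=\rho^2,\qquad q=1-r,\qquad \eta=\frac1{4000}.
\]

\subsection{Fourier coefficients and conditional entropy}

Averages over the cube are uniform. As in \cite{ODonnell}, write
$\widehat f(S)=\E[f(X)\prod_{i\in S}X_i]$ and
$\widehat f(i)=\widehat f(\{i\})$. The noise operator
$T_\rho f(y)=\E[f(X)\mid Y_\rho=y]$ multiplies $\widehat f(S)$ by
$\rho^{|S|}$. For a Boolean function with mean $\mu$, we have
$I(f(X);Y_\rho)=H(\mu)-\E H(T_\rho f)$. The induction concerns the two
quantities
\begin{equation}\label{eq:R}
 R(f)=rH(\mu)-I(f(X);Y_\rho)=\E H(T_\rho f)-qH(\mu),
 \qquad \Sigma(f)=\sum_j\widehat f(j)^4.
\end{equation}

For $|t|\le1$, the Taylor series of $\Phi$ is
\begin{equation}\label{eq:series}
 \Phi(t)=\sum_{k\ge1}c_kt^{2k},\qquad c_k=\frac1{2k(2k-1)},\qquad
 \sum_{k\ge1}c_k=\log2.
\end{equation}
In particular $\Phi(t)\ge t^2/2$ and $H(t)\ge(1-t^2)\log2$. Denote the
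tails by $\tau_N=\sum_{k>N}c_k$, so that $\tau_1=\log2-1/2$ lies between
$0.193$ and $0.194$. The constant in \eqref{eq:KS} is
$\Psi=\sum_kc_k(r-r^k)$, whence $rq\tau_1\le\Psi\le r\tau_1$. Since
$H(\rho)=q\log2+\Psi$ and $\log2<4\tau_1$, it follows that
\begin{equation}\label{eq:Psi}
 \frac{rH(\rho)}5\le\Psi\le\frac r5.
\end{equation}

\subsection{A weighted series inequality}

The following two bounds do not involve $\rho$. Their elementary proofs
are in Appendix~\ref{sec:appendix}.

\begin{lemma}[Tail bounds]\label{lem:tails}
For an integer $N\ge1$ and $0\le t\le1$, put
$\xi_N(t)=\min\{1.01\,\tau_N,\ (1-t^2)/4\}$. Then
\begin{align}
 \sum_{k>N}c_k\bigl(1.01-2t^{2k-1}\bigr)&\le\xi_N(t),\label{eq:tail-a}\\
 2\tau_N\,\xi_N(t)&\le c_{N+1}\bigl(1-t^{2N+2}\bigr).\label{eq:tail-b}
\end{align}
\end{lemma}

Averaging them over $N$ treats all correlations at once.

\begin{proposition}[Series inequality]\label{prop:series}
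If $0\le\theta_1\le\theta_2\le\cdots\le1$, then
\[
 1.01\,\Psi-2\sum_{k\ge1}c_k(r-r^k)\theta_k^{2k-1}
 \le\frac q{2(q+\Psi)}\sum_{k\ge1}c_kr^k\bigl(1-\theta_k^{2k}\bigr).
\]
\end{proposition}

\begin{proof}
Let $N$ be random, with $\PP(N=j)=qr^{j-1}$ for $j\ge1$, and put
$x_j=\xi_j(\theta_{j+1})$. Since $r-r^k=r\,\PP(N<k)$, we have
$\Psi=r\,\E\tau_N$, and the left side equals
\[
 r\,\E\sum_{k>N}c_k\bigl(1.01-2\theta_k^{2k-1}\bigr)\le r\,\E x_N.
\]
Here we used $\theta_k\ge\theta_{N+1}$ and \eqref{eq:tail-a}. Both
$\tau_j$ and $x_j$ are nonincreasing in $j$, so Chebyshev's inequality
gives $\E\tau_N\,\E x_N\le\E[\tau_Nx_N]$. By $x_N\le(1-\theta_1^2)/4$ and
\eqref{eq:tail-b},
\begin{align*}
 \frac{2(q+\Psi)}q\,r\,\E x_N
 &=2r\,\E x_N+\frac{2r^2}q\,\E\tau_N\,\E x_N\\
 &\le\frac r2(1-\theta_1^2)
   +\frac{r^2}q\,\E\bigl[c_{N+1}(1-\theta_{N+1}^{2N+2})\bigr]
 =\sum_{k\ge1}c_kr^k\bigl(1-\theta_k^{2k}\bigr).\qedhere
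\end{align*}
\end{proof}

\section{Restricting one coordinate}\label{sec:restriction}

We now compare a function with its two sections. Throughout this section
$n\ge2$, the Boolean function $f$ is nonconstant, and a coordinate $i$ is
fixed. Let $f_\pm$ be the restrictions to $x_i=\pm1$. A bar denotes the
average over them; for example, $\overline R=(R(f_+)+R(f_-))/2$. Put
\[
 \mu=\E f,\qquad m=1-\mu^2>0,\qquad a=\widehat f(i),\qquad
 \beta=\max_{j\ne i}|\widehat f(\{i,j\})|.
\]

\subsection{Moments of the sections}

Define functions $b,d$ of the other $n-1$ coordinates by
$T_\rho f_\pm=b\pm d$. Then
\[
 T_\rho f=b+\rho y_id,\qquad |b|+|d|\le1,\qquad \E b=\mu,\qquad \E d=a.
\]
Also $|b|<1$ everywhere, because $f$ is nonconstant and the noise kernel
is strictly positive. For $k\ge1$, let
\[
 J_k(b,d)=\frac12\sum_\pm(1\pm b)\Bigl(\frac d{1\pm b}\Bigr)^{2k},
 \qquad M_k=\E J_k(b,d).
\]
Each $J_k$ is jointly convex, being an average of two perspectives of
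$d^{2k}$. The definition of $\Phi$ and \eqref{eq:series} give
\begin{equation}\label{eq:two-point}
 H(b)-\frac{H(b+d)+H(b-d)}2
 =\frac12\sum_\pm(1\pm b)\,\Phi\Bigl(\frac d{1\pm b}\Bigr)
 =\sum_{k\ge1}c_kJ_k(b,d).
\end{equation}
Finally, set
\[
 V=\E(1-b^2)=m-\Var(b)>0,\qquad \omega=\frac1V-\frac1m\ge0,\qquad
 \theta_k=\Bigl(\frac{M_k}V\Bigr)^{1/(2k)}.
\]

\begin{lemma}[Moments]\label{lem:moments}
We have
\[
 \frac{\E|d|}V\le\theta_1\le\theta_2\le\cdots\le1,
 \qquad M_1-\frac{a^2}m\ge\frac{\Var(d)}4.
\]
\end{lemma}

\begin{proof}
We may assume $d\not\equiv0$, so that every $M_k$ is positive. Write
$v=1-b^2$. Since $|d|\le1-|b|$, we have $J_k\le|d|\le v$, and hence
$\theta_k\le1$. Direct calculation gives
\[
 J_1=\frac{d^2}v,\qquad J_2=\frac{d^4(1+3b^2)}{v^3}\ge\frac{J_1^2}v.
\]
By Cauchy--Schwarz, $(\E|d|)^2\le VM_1$ and $M_1^2\le VM_2$. For $k\ge2$
it also gives $M_k^2\le M_{k-1}M_{k+1}$, as these are even moments of one
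positive measure. Thus $V,M_1,M_2,\ldots$ is log-convex, and
$k^{-1}\log(M_k/V)$ is nondecreasing. This proves the first assertion.

For the second, put $z_\pm=d-a(1\pm b)/(1\pm\mu)$. Expanding the squares
and using $1\pm b\le2$, we get
\[
 M_1-\frac{a^2}m=\frac12\sum_\pm\E\frac{z_\pm^2}{1\pm b}
 \ge\frac14\,\E(z_+^2+z_-^2).
\]
Now $d-a=\frac{1+\mu}2z_++\frac{1-\mu}2z_-$ is a convex combination of
$z_+$ and $z_-$, so $(d-a)^2\le z_+^2+z_-^2$.
\end{proof}

\subsection{Two entropy bounds}

The first bound measures what $R$ gains over its average on the sections.
The second shows that if $R(f)$ is small, then $\omega$ is large or the
$\theta_k$ are close to $1$. Either alternative will force a large gain.

\begin{lemma}\label{lem:entropy}
With the notation above,
\begin{align}
 R(f)-\overline R&\ge\sum_{k\ge1}c_k(r-r^k)M_k
   +\frac q2\Bigl(M_1-\frac{a^2}m\Bigr),\label{eq:gain}\\
 \frac{R(f)}V&\ge\Psi+\sum_{k\ge1}c_kr^k\bigl(1-\theta_k^{2k}\bigr)-q\omega.
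 \label{eq:direct}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:two-point} to the pairs $(b,\rho d)$, $(b,d)$ and
$(\mu,a)$. The sections have means $\mu\pm a$, so \eqref{eq:R} becomes
\begin{align*}
 R(f)&=\E H(b)-qH(\mu)-\sum_kc_kr^kM_k,\\
 \overline R&=\E H(b)-qH(\mu)-\sum_kc_kM_k+q\sum_kc_kJ_k(\mu,a).
\end{align*}
Subtracting and writing $1-r^k=(r-r^k)+q$ gives
\[
 R(f)-\overline R=\sum_kc_k(r-r^k)M_k+q\sum_kc_k\bigl(M_k-J_k(\mu,a)\bigr).
\]
By Jensen's inequality every term of the last sum is nonnegative. Keeping
the first one proves \eqref{eq:gain}.

Next, $H(\mu)-\E H(b)$ is the expected relative entropy of a sign with
mean $b$ from a sign with mean $\mu$. By $\log x\le x-1$, that relative
entropy is at most $(b-\mu)^2/m$. Thus
$H(\mu)-\E H(b)\le(m-V)/m=V\omega$. We also have $\E H(b)\ge V\log2$.
Combining these with weights $q$ and $r$ yields
\[
 \E H(b)-qH(\mu)\ge V(r\log2-q\omega).
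\]
Insert this in the formula for $R(f)$, and use
$r\log2=\Psi+\sum_kc_kr^k$ to obtain \eqref{eq:direct}.
\end{proof}

\subsection{The gain from a small coordinate}

The series inequality now turns these two bounds into a gain that controls
both $a$ and $\beta$.

\begin{proposition}[Restriction gain]\label{prop:gain}
Suppose that $|a|\le1/2$ and $R(f)\le(1+\eta)\Psi m$. Then
\[
 R(f)-\overline R\ge\Psi\bigl[(1+\eta)a^2+6\eta\beta^2\bigr].
\]
\end{proposition}

\begin{proof}
Let $G$ be the right side of \eqref{eq:gain}, and put
$h=\min\{\E|d|,1/2\}$. Then $|a|\le h$. Since
$\widehat d(j)=\rho\widehat f(\{i,j\})$, we also have $\rho\beta\le2h$ and
$r\beta^2\le\Var(d)$. Lemma~\ref{lem:moments} gives
$V\theta_k\ge h\ge2h^2$, and therefore
\[
 M_k\ge2h^2\theta_k^{2k-1},\qquad
 M_1-\frac{a^2}m\ge\frac{h^2}V-\frac{h^2}m=h^2\omega.
\]
With $K=2\sum_kc_k(r-r^k)\theta_k^{2k-1}$, this means that
$G\ge h^2(K+q\omega/2)$.

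As $m/V=1+m\omega\le1+\omega$, the hypothesis on $R(f)$ and
\eqref{eq:direct} imply
\[
 \sum_kc_kr^k\bigl(1-\theta_k^{2k}\bigr)
 \le q\omega+(1+\eta)(1+\omega)\Psi-\Psi
 \le(1+\eta)(q+\Psi)\omega+\eta\Psi.
\]
Proposition~\ref{prop:series} then gives
$1.01\Psi-K\le(1+\eta)q\omega/2+\eta\Psi/2$. Hence
$(1+\eta)G\ge(1.01-\eta/2)\Psi h^2$. Since
$(1+\eta)^2<0.991(1.01-\eta/2)$, we conclude that
\begin{equation}\label{eq:pay-a}
 (1+\eta)\Psi a^2\le(1+\eta)\Psi h^2\le0.991\,G.
\end{equation}

It remains to bound $\beta$. Lemma~\ref{lem:moments} gives
$G\ge q\Var(d)/8\ge qr\beta^2/8$. Using also $\Psi\le r/5$ and
\eqref{eq:pay-a}, we find
\[
 \Psi\beta^2=r\Psi\beta^2+q\Psi\beta^2
 \le4\Psi h^2+\frac{qr\beta^2}5\le4G+\frac85G\le6G.
\]
Thus $6\eta\Psi\beta^2\le0.009\,G$. Add this to \eqref{eq:pay-a} and apply
\eqref{eq:gain}.
\end{proof}

\section{From one restriction to stability}\label{sec:stability}

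The gain in Proposition~\ref{prop:gain} pays for the variance lost in a
restriction and for the accompanying change in $\Sigma$. This gives a
strengthening of \eqref{eq:KS}, from which stability follows directly.

\subsection{Induction with a quartic term}

\begin{theorem}\label{thm:quartic}
Every Boolean function satisfies
\begin{equation}\label{eq:quartic}
 R(f)\ge\Psi\bigl[(1+\eta)\Var(f)-\eta\,\Sigma(f)\bigr].
\end{equation}
\end{theorem}

\begin{proof}
Both sides equal $0$ for a constant and $\Psi$ for a signed dictator. This
settles $n=1$. Let $n\ge2$, let $f$ be nonconstant, and assume the result
in dimension $n-1$. We may suppose that $R(f)\le(1+\eta)\Psi\Var(f)$,
since otherwise \eqref{eq:quartic} is immediate. For a suitable sign,
\[
 |\widehat f(1)|+|\widehat f(2)|=\bigl|\E[f(X)(X_1\pm X_2)]\bigr|
 \le\E|X_1\pm X_2|=1.
\]
So we can choose $i$ with $|\widehat f(i)|\le1/2$, and
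Proposition~\ref{prop:gain} applies to it.

The average variance of the sections is $\Var(f)-a^2$. Their singleton
coefficients are $a_j\pm\beta_j$, where $a_j=\widehat f(j)$ and
$\beta_j=\widehat f(\{i,j\})$ for $j\ne i$. By Parseval's identity,
\[
 \overline\Sigma-\Sigma(f)
 =-a^4+\sum_{j\ne i}\bigl(6a_j^2\beta_j^2+\beta_j^4\bigr)
 \le6\beta^2\sum_{j\ne i}\bigl(a_j^2+\beta_j^2\bigr)\le6\beta^2.
\]
The induction hypothesis for $f_+$ and $f_-$ therefore gives
\[
 \overline R\ge\Psi\bigl[(1+\eta)(\Var(f)-a^2)
      -\eta\,\Sigma(f)-6\eta\beta^2\bigr].
\]
Adding the inequality of Proposition~\ref{prop:gain} proves
\eqref{eq:quartic}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $i$ maximizing $\alpha=|\widehat f(i)|$, and choose $\sigma$ with
$\sigma\widehat f(i)=\alpha$. If $f$ is increasing, then
$\widehat f(i)\ge0$ and we take $\sigma=1$. The probability
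$\delta=\PP(f(X)\ne\sigma X_i)$ equals $(1-\alpha)/2$. Parseval's identity
gives $\Sigma(f)\le\alpha^2\le\alpha$, so $1-\Sigma(f)\ge2\delta$. With
$\mu=\E f$, we deduce from \eqref{eq:R}, Theorem~\ref{thm:quartic} and
\eqref{eq:Psi} that
\begin{align*}
 \Phi(\rho)-I(f(X);Y_\rho)
 &=R(f)-\Psi+r\Phi(\mu)\\
 &\ge\eta\Psi\bigl(1-\Sigma(f)\bigr)
    +\mu^2\Bigl(\frac r2-(1+\eta)\Psi\Bigr)\\
 &\ge2\eta\Psi\delta\ \ge\ 10^{-4}\rho^2H(\rho)\,\delta.
\end{align*}
The left side is at most $\varepsilon$, which proves the theorem.
\end{proof}

The last display holds for every Boolean function, so it includes the
Courtade--Kumar inequality and its equality cases for $0<\rho<1$.

For sharpness, take $f=x_1x_2$. It differs from every signed dictator with
probability $1/2$, and its information deficit is
\[
 \Phi(\rho)-\Phi(\rho^2)=\sum_kc_kr^k(1-r^k)
 \le r\sum_kc_k(1-r^k)=\rho^2H(\rho).
\]
Thus the denominator in Theorem~\ref{thm:main} has the correct order
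uniformly in $\rho$. Within the increasing functions, Ky and Tran
\cite{KTstability} obtain the same order at both endpoints from the
majority of three bits.

\section*{Use of AI tools}

This paper was written by an AI language model. No step depends on machine
computation, and every numerical comparison can be checked by hand.

\appendix

\section{The tail bounds}\label{sec:appendix}

We prove Lemma~\ref{lem:tails}, using $0.693<\log2<0.6932$. In particular
$1.01\tau_1<0.196$ and $\tau_2=\log2-7/12<0.11$.

\begin{proof}[Proof of \eqref{eq:tail-a}]
The bound $1.01\tau_N$ is trivial, so we prove the bound $(1-t^2)/4$.

Let $N=1$ and $x=t^2$. The first three terms of $2\sum_{k>1}c_kt^{2k-1}$
form the convex function
\[
 P(x)=\frac{x^{3/2}}6+\frac{x^{5/2}}{15}+\frac{x^{7/2}}{28},
 \qquad P(0.49)>0.071,\qquad 0.25<P'(0.49)<0.254.
\]
Its tangent at $0.49$ gives $P(x)\ge x/4+0.071-0.254\cdot0.49>x/4-0.054$.
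Hence $P(x)+(1-x)/4>0.196>1.01\tau_1$, as required.

Let $N\ge2$. The case $t=1$ is clear. For $t<1$, the factors
$1.01-2t^{2k-1}$ are nondecreasing in $k$ and eventually positive.
Discarding the negative terms increases both $N$ and the sum, so we may
assume that there are none. We may then replace $c_k$ by the larger weight
$w_k=1/(4k(k-1))$, for which $\sum_{k>N}w_k=1/(4N)$.

For $j\ge1$, the block $jN<k\le(j+1)N$ has total weight $1/(4Nj(j+1))$.
The ordinary mean of $2k-1$ over this block is $(2j+1)N$, and its weighted
mean is no larger because $w_k$ decreases. Put $u=t^N$. Jensen's
inequality on the first three blocks gives
\[
 4N\sum_{k>N}w_k\bigl(1.01-2t^{2k-1}\bigr)\le1.01-p(u),
 \qquad p(u)=u^3+\frac{u^5}3+\frac{u^7}6.
\]
The function $p$ is convex on $[0,1]$, with $p(0.7)>0.412$ and
$2<p'(0.7)<2.008$. Its tangent at $0.7$ shows that $p(u)\ge2u-0.99$ for
$u\ge0.45$, and this inequality is trivial for smaller $u$. Therefore
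$1.01-p(u)\le2(1-t^N)\le N(1-t^2)$, the last step by Bernoulli's
inequality with exponent $N/2\ge1$. Divide by $4N$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail-b}]
Write $\xi=\xi_N(t)$, so that $t^2\le1-4\xi$. If $N=1$, then $\xi<1/5$ and
\[
 c_2(1-t^4)\ge\frac{8\xi(1-2\xi)}{12}\ge\frac25\xi\ge2\tau_1\xi.
\]

Let $N\ge2$. Summing $c_k\le1/(4k-3)-1/(4k+1)$ gives $\tau_N\le1/(4N+1)$.
Using this for $N\ge3$ and $\tau_2<0.11$ for $N=2$, we get
$(2N+1)\tau_N\le0.55$. Since $(N+1)/(2N+1)\le3/5$, the number
$w=4(N+1)\xi$ is at most $4.04\cdot0.33<4/3$. Concavity of $1-e^{-w}$ and
$e^{4/3}>15/4$ now give
\[
 1-t^{2N+2}\ge1-e^{-w}\ge\tfrac34\bigl(1-e^{-4/3}\bigr)w\ge0.55\,w.
\]
Consequently $c_{N+1}(1-t^{2N+2})\ge1.1\,\xi/(2N+1)\ge2\tau_N\xi$.
\end{proof}

\end{document}
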